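\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb, amsthm, amsmath, amsfonts}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}

\newcommand{\C}{\mathscr{C}}
\newcommand{\Co}{\mathscr{C}^{\mathrm{op}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\OMod}{\mathcal{O}\text{-}\mathrm{Mod}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\TJ}{\mathcal{T}_J}
\newcommand{\Sh}{\mathrm{Sh}}

\title[A short proof of the torsion theoretic characterization of sheaves]{A short proof of the torsion theoretic characterization of sheaves of modules}
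\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Grothendieck topologies, sheaves, torsion functors, saturated modules, rigid topologies, EI categories}

\begin{document}

\begin{abstract}
Di, Li and Liang proved that a presheaf of modules on a ringed site is a sheaf if and only if it is saturated, if and only if it is right perpendicular to all torsion presheaves. We give a short proof of this theorem. The presheaf is embedded into an explicit injective one, in which matching families are amalgamated by extending them by zero, and each of the three conditions is then seen to say that one and the same map is an isomorphism. No sheafification, injective hulls, torsion pairs or localization theory are used. We also give a short proof of their characterization of the directed categories on whose opposite every Grothendieck topology is rigid.
\end{abstract}

\maketitle

\section{Introduction}

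Several categories of interest in representation theory are categories of sheaves of modules; discrete representations of a topological group are a standard example (see \cite[III.9]{MM} and \cite{DLLX}). It is therefore helpful to be able to recognize sheaves by homological algebra. A criterion of this kind was found for atomic sites by Di, Li, Liang and Xu \cite{DLLX}, and for all ringed sites by Di, Li and Liang \cite{DLL}. The main purpose of this paper is to prove the general criterion directly from the definitions.

We first describe the setting. Fix a small category $\C$, a Grothendieck topology $J$ on $\Co$, and a presheaf of rings $\cO$ on $\Co$. Presheaves of modules over $\cO$ are called \textit{$\cO$-modules}; they are covariant functors on $\C$. An element of an $\cO$-module $V$ is \textit{$J$-torsion} if some covering sieve annihilates it. Such elements form a submodule $\TJ(V)$, and $\TJ$ is a left exact functor. One calls $V$ \textit{$J$-torsion} if $\TJ(V) = V$, and \textit{$J$-saturated} if $\TJ(V) = 0 = \mathrm{R}^1\TJ(V)$. For a sheaf of rings $\cO$, the following result is the main theorem of \cite{DLL} (Theorems 1.1 and 4.2 there).

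\begin{theorem}[Theorem \ref{main}] \label{Theorem 1}
For an $\cO$-module $V$, the following are equivalent:
\begin{enumerate}
\item $V$ is a sheaf;
\item $V$ is $J$-saturated;
\item $\Hom(T, V) = 0 = \Ext^1(T, V)$ for every $J$-torsion $\cO$-module $T$.
\end{enumerate}
\end{theorem}

The proof in \cite{DLL} first constructs a hereditary torsion pair. It then uses injective hulls for $(2) \Leftrightarrow (3)$, the localization theory of Geigle and Lenzing \cite{GLen} for $(1) \Rightarrow (2)$, and the construction of the associated sheaf for $(2) \Rightarrow (1)$. Other approaches to $(1) \Leftrightarrow (3)$ are known. One may construct the sheafification functor, prove that it is exact with kernel the torsion modules, and apply Gabriel's theory \cite[Chapter III]{Gab}. One may also pass to a linear site and use the additive theory of closed modules, for which see \cite[Chapter IX]{Ste} in the case of rings and \cite{Lowen, PSV} in general. Wu \cite[Theorem A]{Wu} takes the latter route, combining results of Howe \cite{Howe} and Lowen \cite{Lowen}.

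Our argument needs none of these constructions. We write down an injective $\cO$-module $E \supseteq V$ in which a matching family of $V$, extended by zero, is its own amalgamation, and we consider the map
\[
\theta: \TJ(E) \longrightarrow \TJ(E/V).
\]
Each of (1), (2) and (3) holds precisely when $\theta$ is an isomorphism. Apart from the long exact sequence of derived functors and Yoneda's lemma, the only outside fact used is that a module over a ring embeds into an injective module. The transitivity axiom enters only to make covering sieves closed under finite intersections, so the proof also applies to systems of sieves for which the torsion modules do not form a torsion class (Remark \ref{no transitivity}).

\begin{remark}
The module $E$ is the presheaf version of Godement's classical embedding into a product \cite[Chapter II]{God}. The sequence $0 \to V \to E \to E/V \to 0$, with $E$ an injective hull of a torsion free module $V$, is the standard device for $(2) \Leftrightarrow (3)$ and is used in this way in \cite{DLL, DLLX}. Comparing an amalgamation in a submodule with one in an ambient module is also a step of the proof in \cite{DLL}, where the ambient module is produced by localization or sheafification. The observation made here is that the ambient module need be neither a sheaf nor torsion free, so that the elementary module $E$ serves for all implications at once.
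\end{remark}

As in \cite{DLL}, the theorem and the general theory of quotient categories identify the category $\Sh(\Co, J, \cO)$ of sheaves of modules. Here $\T(J)$ is the category of $J$-torsion modules.

\begin{corollary}[Corollary \ref{quotient}]
There is an equivalence $\Sh(\Co, J, \cO) \simeq \OMod / \T(J)$.
\end{corollary}

The other general theorem of \cite{DLL} (Theorems 1.4 and 5.7 there) concerns rigid topologies. It is independent of Theorem \ref{Theorem 1}, and it too has a short proof. The terminology is recalled in Section 5.

\begin{theorem}[Theorem \ref{rigidity}] \label{Theorem 2}
A directed category $\C$ is a noetherian EI category if and only if all Grothendieck topologies on $\Co$ are rigid.
\end{theorem}

\begin{remark}
For the sufficiency of the noetherian EI condition we use the known induction of Lindenhovius \cite[Section 2]{Lin} and Marqu\`es \cite[Section 2]{Mar}, and claim no novelty. For its necessity, \cite{DLL} transfers topologies to ideals and coideals and treats monoids and infinite chains separately, while the related argument in \cite{Mar} passes through slices, Cauchy completions and subtoposes. We instead exhibit one topology on $\Co$ itself which handles both cases. For posets it is the topology $L_X$ from the proof of \cite[Theorem 2.12]{Lin}, and the sieve on which we test it is the one used in \cite{Mar} for the double negation topology.
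\end{remark}

Section 2 fixes the terminology, and Section 3 introduces the torsion functor. Theorem \ref{Theorem 1} is proved in Section 4 and Theorem \ref{Theorem 2} in Section 5.

We keep the conventions of \cite{DLL}: functors are covariant, modules are left modules, and $gf$ means $f$ followed by $g$. Unadorned $\Hom$ and $\Ext$ are taken in the category of $\cO$-modules.

\section{Preliminaries}

This section collects the definitions we need; a general reference is \cite[Chapter III]{MM}. Let $\C$ be a small category.

\subsection{Grothendieck topologies}

Since topologies are placed on $\Co$, a \textit{sieve} on an object $x$ is a set $S$ of morphisms of $\C$ with domain $x$ such that $f \in S$ implies $gf \in S$ whenever $gf$ is defined. The \textit{maximal} sieve $\C(x, -)$ is the only one containing $1_x$. For $f: x \to y$, the set $f^{\ast}(S) = \{ g \mid gf \in S \}$ is a sieve on $y$.

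\begin{definition}
A \textit{Grothendieck topology} $J$ on $\Co$ consists of a set $J(x)$ of \textit{covering} sieves on each object $x$, subject to three axioms:
\begin{enumerate}
\item (\textit{maximal axiom}) maximal sieves are covering;
\item (\textit{stability}) if $S \in J(x)$, then $f^{\ast}(S) \in J(y)$ for every $f: x \to y$;
\item (\textit{transitivity}) a sieve $R$ on $x$ is covering if there is some $S \in J(x)$ such that $f^{\ast}(R)$ is covering for all $f \in S$.
\end{enumerate}
\end{definition}

\begin{lemma} \label{filter}
Let $S \in J(x)$ and let $R$ be a sieve on $x$. If $R \supseteq S$, then $R \in J(x)$. If $R \in J(x)$, then $R \cap S \in J(x)$.
\end{lemma}

\begin{proof}
Let $f \in S$. In the first case $f^{\ast}(R)$ is maximal, and in the second $f^{\ast}(R \cap S) = f^{\ast}(R)$ is covering by stability. Now apply transitivity.
\end{proof}

\subsection{Sheaves of modules}

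Let $\cO$ be a functor from $\C$ to rings. An \textit{$\cO$-module} is a functor $V$ from $\C$ to abelian groups together with an $\cO_x$-module structure on each $V_x$, such that
\[
f \cdot (av) = \cO_f(a) (f \cdot v) \qquad (f: x \to y, \ a \in \cO_x, \ v \in V_x),
\]
where $f \cdot v$ stands for $V_f(v)$. Homomorphisms are natural transformations with $\cO_x$-linear components. We obtain an abelian category $\OMod$ in which exactness is tested objectwise.

\begin{definition}
Let $S$ be a sieve on $x$. A \textit{matching family} of $V$ for $S$ consists of elements $v_f \in V_y$, one for each $f: x \to y$ in $S$, with $h \cdot v_f = v_{hf}$ for all morphisms $h$ with domain $y$. An \textit{amalgamation} of it is an element $v \in V_x$ with $f \cdot v = v_f$ for all $f \in S$. We call $V$ \textit{separated} (resp., a \textit{sheaf}) if each matching family for a covering sieve has at most one (resp., exactly one) amalgamation.
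\end{definition}

The empty sieve is allowed everywhere, and $\cO$ itself is not required to be a sheaf.

\section{$J$-torsion modules}

In this section and the next, $J$ is a Grothendieck topology on $\Co$. For an $\cO$-module $V$, put
\[
\TJ(V)_x = \{ v \in V_x \mid \text{there is } S \in J(x) \text{ with } f \cdot v = 0 \text{ for all } f \in S \},
\]
and call the members of this set \textit{$J$-torsion elements}.

\begin{lemma} \label{torsion functor}
The assignment $V \mapsto \TJ(V)$ is a left exact additive endofunctor of $\OMod$, and $\TJ(U) = U \cap \TJ(V)$ for every submodule $U \subseteq V$.
\end{lemma}

\begin{proof}
Zero is killed by the maximal sieve. If covering sieves $S$ and $R$ kill $v$ and $w$ in $V_x$ respectively, then the covering sieve $S \cap R$ kills $av + bw$ for all $a, b \in \cO_x$, and the covering sieve $f^{\ast}(S)$ kills $f \cdot v$ for every $f: x \to y$. So $\TJ(V)$ is a submodule. The sieve $S$ also kills the image of $v$ under any homomorphism, so $\TJ$ is an additive functor. The formula for $\TJ(U)$ is immediate from the definition, and it implies left exactness.
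\end{proof}

\begin{definition}
An $\cO$-module $V$ is \textit{$J$-torsion} if $\TJ(V) = V$, \textit{$J$-torsion free} if $\TJ(V) = 0$, and \textit{$J$-saturated} if $\TJ(V) = 0 = \mathrm{R}^1\TJ(V)$. The $J$-torsion modules and the $J$-torsion free modules form full subcategories $\T(J)$ and $\F(J)$.
\end{definition}

The derived functor exists because $\OMod$ has enough injectives, as Lemma \ref{embedding} will show. By Lemma \ref{torsion functor}, the module $\TJ(V)$ is $J$-torsion, and
\begin{equation} \label{adjunction}
\Hom(T, V) = \Hom(T, \TJ(V)) \qquad \text{for all } T \in \T(J).
\end{equation}

\section{The characterization of sheaves}

We begin with the embedding on which the proof rests. It does not involve the topology.

\begin{lemma} \label{embedding}
Every $\cO$-module $V$ is a submodule of an injective $\cO$-module $E$ in which every matching family of $V$, for any sieve, has an amalgamation.
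\end{lemma}

\begin{proof}
For each object $y$ choose an injective $\cO_y$-module $I_y \supseteq V_y$. Let
\[
E_x = \prod_{f: \, x \to y} I_y,
\]
the product being over all morphisms with domain $x$, and write $e(f)$ for the $f$-component of $e \in E_x$. The formulas
\[
(ae)(f) = \cO_f(a) \, e(f), \qquad (g \cdot e)(h) = e(hg)
\]
make $E$ an $\cO$-module, since $\cO_{hg} = \cO_h \cO_g$.

Let $W$ be an $\cO$-module. A family of $\cO_y$-linear maps $\beta_y: W_y \to I_y$ defines a homomorphism $\alpha: W \to E$ by $\alpha(w)(f) = \beta_y(f \cdot w)$ for $w \in W_x$ and $f: x \to y$. Every homomorphism $\alpha$ comes from exactly one such family, namely $\beta_y(u) = \alpha(u)(1_y)$, because $\alpha(w)(f) = (f \cdot \alpha(w))(1_y) = \alpha(f \cdot w)(1_y)$. Hence
\[
\Hom(W, E) \cong \prod_{y \in \Ob(\C)} \Hom_{\cO_y}(W_y, I_y)
\]
naturally in $W$. The right side is exact in $W$, so $E$ is injective.

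The inclusions $V_y \subseteq I_y$ correspond to the homomorphism $V \to E$ sending $v \in V_x$ to $(f \mapsto f \cdot v)$. Evaluation at $1_x$ shows that it is a monomorphism, and we identify $V$ with its image.

Given a matching family $(v_f)_{f \in S}$ for a sieve $S$ on $x$, define $e \in E_x$ by $e(f) = v_f$ for $f \in S$ and $e(f) = 0$ for $f \notin S$. For $f: x \to y$ in $S$ and any $h$ with domain $y$ we have $hf \in S$, so
\[
(f \cdot e)(h) = e(hf) = v_{hf} = h \cdot v_f.
\]
This says that $f \cdot e = v_f$ in $E_y$.
\end{proof}

We can now prove the main theorem.

\begin{theorem} \label{main}
For an $\cO$-module $V$, the following are equivalent:
\begin{enumerate}
\item $V$ is a sheaf;
\item $V$ is $J$-saturated;
\item $\Hom(T, V) = 0 = \Ext^1(T, V)$ for every $T \in \T(J)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $E \supseteq V$ as in Lemma \ref{embedding}, and let $\theta: \TJ(E) \to \TJ(E/V)$ be induced by the projection. We show that each condition holds if and only if $\theta$ is an isomorphism.

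\textbf{Conditions (2) and (3).} Apply $\TJ$, and $\Hom(T, -)$ for $T \in \T(J)$, to the sequence $0 \to V \to E \to E/V \to 0$. As $E$ is injective, and in view of \eqref{adjunction}, we get exact sequences
\begin{gather*}
0 \to \TJ(V) \to \TJ(E) \xrightarrow{\ \theta \ } \TJ(E/V) \to \mathrm{R}^1\TJ(V) \to 0,\\
0 \to \Hom(T, V) \to \Hom(T, \TJ(E)) \xrightarrow{\ \theta_{\ast} \ } \Hom(T, \TJ(E/V)) \to \Ext^1(T, V) \to 0.
\end{gather*}
By the first, (2) means that $\theta$ is an isomorphism. By the second, (3) means that $\theta_{\ast}$ is bijective for all $T \in \T(J)$, which is the same by Yoneda's lemma in $\T(J)$.

\textbf{Condition (1).} Two elements of $V_x$ amalgamate the same family for $S$ exactly when $S$ kills their difference. So $V$ is separated if and only if $\TJ(V) = 0$, that is, if and only if $\theta$ is injective. Assuming this, it remains to show that $V$ is a sheaf if and only if $\theta$ is surjective.

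Suppose that $V$ is a sheaf, and let $e \in E_x$ have $J$-torsion image in $E/V$. Then there is $S \in J(x)$ such that $f \cdot e$ lies in $V$ for all $f \in S$. The matching family $(f \cdot e)_{f \in S}$ has an amalgamation $v \in V_x$. The element $e - v$ is killed by $S$ and has the same image as $e$ in $E/V$. Thus $\theta$ is surjective.

Suppose that $\theta$ is surjective, and let $(v_f)_{f \in S}$ be a matching family of $V$ with $S \in J(x)$. By Lemma \ref{embedding} it has an amalgamation $e \in E_x$. The image of $e$ in $E/V$ is killed by $S$, so $e = v + t$ with $v \in V_x$ and $t \in \TJ(E)_x$. For $f \in S$, the element $v_f - f \cdot v = f \cdot t$ lies in $V \cap \TJ(E) = \TJ(V) = 0$. Thus $v$ is an amalgamation in $V$.
\end{proof}

\begin{remark} \label{no transitivity}
Lemma \ref{torsion functor} and Theorem \ref{main} hold, with the same proofs, for every rule $J$ which satisfies the maximal and stability axioms and is closed under finite intersections. This is strictly weaker than being a topology. For example, let $\C$ be the poset $\mathbb{N}$, let $\cO$ be constant with value $\mathbb{Z}$, and let $J(n)$ consist of $\C(n, -)$ and $\C(n, -) \setminus \{1_n\}$. The sheaves are the modules for which all maps $V_n \to V_{n+1}$ are bijective. The $J$-torsion modules are those for which all these maps are zero, and they are not closed under extensions.
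\end{remark}

The torsion pair of \cite{DLL} was not needed above. We recover it now, in order to pass to the Serre quotient.

\begin{corollary} \label{quotient}
The pair $(\T(J), \F(J))$ is a hereditary torsion pair in $\OMod$, and the quotient functor restricts to an equivalence
\[
\Sh(\Co, J, \cO) \simeq \OMod / \T(J).
\]
\end{corollary}

\begin{proof}
By Lemma \ref{torsion functor} and \eqref{adjunction}, $\T(J)$ is closed under submodules and there are no nonzero maps from $\T(J)$ to $\F(J)$. For the first assertion it remains to check that $V/\TJ(V)$ is $J$-torsion free. Let $v \in V_x$ and $S \in J(x)$ be such that $f \cdot v$ is $J$-torsion for all $f \in S$, and let $A = \{ f \mid f \cdot v = 0 \}$. For $f \in S$ the sieve $f^{\ast}(A) = \{ g \mid g \cdot (f \cdot v) = 0 \}$ contains a covering sieve, so it is covering by Lemma \ref{filter}. By transitivity $A \in J(x)$, and $v$ is $J$-torsion, as required.

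Being a hereditary torsion class, $\T(J)$ is a Serre subcategory of the Grothendieck category $\OMod$ and is closed under coproducts. For any such subcategory $\mathcal{S}$ of a Grothendieck category $\mathcal{A}$, the quotient functor restricts to an equivalence from the full subcategory of objects $V$ with $\Hom_{\mathcal{A}}(\mathcal{S}, V) = 0 = \Ext^1_{\mathcal{A}}(\mathcal{S}, V)$ to $\mathcal{A}/\mathcal{S}$; see \cite[Chapter III]{Gab} or \cite[Propositions 2.2 and 2.5]{GLen}. Theorem \ref{main} completes the proof.
\end{proof}

\section{Grothendieck topologies on directed categories}

\subsection{Definitions and the main result}

Write $x \leqslant y$ when there is a morphism $x \to y$. The small category $\C$ is \textit{directed} if $\leqslant$ is a partial order on $\Ob(\C)$, and it is then \textit{noetherian} if this order has no infinite strictly ascending chain. It is an \textit{EI category} if all its endomorphisms are invertible.

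Given a Grothendieck topology $J$ on $\Co$, an object is \textit{$J$-irreducible} if its only covering sieve is the maximal one. Let $S_x$ be the sieve of morphisms with domain $x$ which factor through a $J$-irreducible object. The topology $J$ is \textit{rigid} if $S_x \in J(x)$ for all $x$.

\begin{theorem} \label{rigidity}
A directed category $\C$ is a noetherian EI category if and only if all Grothendieck topologies on $\Co$ are rigid.
\end{theorem}

Call $f: x \to y$ \textit{split} if $rf = 1_x$ for some $r: y \to x$. If $gf$ is split, then so is $f$. Hence the non-split morphisms with domain $x$ form a sieve $N_x$. This sieve is not maximal, and it contains every non-maximal sieve on $x$. Call a nonempty set $X \subseteq \Ob(\C)$ \textit{persistent} if every object of $X$ is the domain of a non-split morphism with codomain in $X$. This notion expresses both chain and endomorphism conditions at once.

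\begin{lemma} \label{persistent}
A directed category $\C$ is a noetherian EI category if and only if it has no persistent set.
\end{lemma}

\begin{proof}
A monoid in which every element has a left inverse is a group. So if $\C(x, x)$ is not a group, then $\{x\}$ is persistent. If $x_0 < x_1 < \cdots$, then $\{x_0, x_1, \ldots\}$ is persistent, as there is no morphism $x_{n+1} \to x_n$. Conversely, in a noetherian EI category a nonempty set $X$ of objects has a maximal element $x$. A morphism from $x$ to an object of $X$ is then an endomorphism, hence split, so $X$ is not persistent.
\end{proof}

Theorem \ref{rigidity} follows from this lemma and the next two propositions.

\subsection{The necessary direction}

\begin{proposition}
If a directed category $\C$ has a persistent set $X$, then $\Co$ carries a Grothendieck topology which is not rigid.
\end{proposition}

\begin{proof}
Let $J(x)$ consist of the sieves $S$ on $x$ with the following property:
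\begin{center}
for each $f: x \to y$ with $y \in X$, there is $g: y \to z$ with $z \in X$ and $gf \in S$.
\end{center}
For the maximal axiom take $g = 1_y$. For stability along $h: x \to x'$, apply the property of $S$ to the morphisms $fh$. For transitivity, let $S \in J(x)$ and let $R$ be a sieve on $x$ with $h^{\ast}(R)$ covering for all $h \in S$. Given $f: x \to y$ with $y \in X$, choose $g: y \to z$ with $z \in X$ and $gf \in S$. Applying the property of $(gf)^{\ast}(R)$ to $1_z$ gives $k: z \to w$ with $w \in X$ and $kgf \in R$. Thus $J$ is a Grothendieck topology.

We claim that $N_x \in J(x)$ for every object $x$. Let $f: x \to y$ with $y \in X$. If $f$ is not split, take $g = 1_y$. Otherwise $rf = 1_x$ for some $r: y \to x$, so $x = y \in X$ because $\C$ is directed. Choose a non-split morphism $n: x \to z$ with $z \in X$ and take $g = nr$; then $gf = n \in N_x$.

Consequently no object is $J$-irreducible, and every $S_x$ is empty. But the empty sieve does not cover an object $x \in X$, as one sees by taking $f = 1_x$. So $J$ is not rigid.
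\end{proof}

\subsection{The sufficient direction}

\begin{proposition}
If a Grothendieck topology $J$ on $\Co$ is not rigid, then the set $X = \{ x \mid S_x \notin J(x) \}$ is persistent.
\end{proposition}

\begin{proof}
The set $X$ is nonempty by assumption. An object $x \in X$ is not $J$-irreducible, since otherwise $S_x$ would be maximal. So there is a non-maximal sieve $S \in J(x)$, and $S \subseteq N_x$. By transitivity, $f^{\ast}(S_x) \notin J(y)$ for some $f: x \to y$ in $S$. Since $S_y \subseteq f^{\ast}(S_x)$, Lemma \ref{filter} gives $S_y \notin J(y)$. Thus $f$ is a non-split morphism with codomain in $X$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{DLL} Z. Di, L. Li, and L. Liang, \emph{A torsion theoretic interpretation for sheaves of modules and Grothendieck topologies on directed categories}, arXiv:2506.08685.

\bibitem{DLLX} Z. Di, L. Li, L. Liang, and F. Xu, \emph{Sheaves of modules on atomic sites and discrete representations of topological groups}, arXiv:2108.13600.

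\bibitem{Gab} P. Gabriel, \emph{Des cat\'egories ab\'eliennes}, Bull. Soc. Math. France 90 (1962), 323--448.

\bibitem{GLen} W. Geigle and H. Lenzing, \emph{Perpendicular categories with applications to representations and sheaves}, J. Algebra 144 (1991), 273--343.

\bibitem{God} R. Godement, \emph{Topologie alg\'ebrique et th\'eorie des faisceaux}, Hermann, Paris, 1958.

\bibitem{Howe} D. Howe, \emph{Module categories over topoi}, J. Pure Appl. Algebra 21 (1981), 161--165.

\bibitem{Lin} A. J. Lindenhovius, \emph{Grothendieck topologies on a poset}, arXiv:1405.4408.

\bibitem{Lowen} W. Lowen, \emph{Linearized topologies and deformation theory}, Topology Appl. 200 (2016), 176--211.

\bibitem{MM} S. Mac Lane and I. Moerdijk, \emph{Sheaves in geometry and logic}, Springer, New York, 1992.

\bibitem{Mar} J. Marqu\`es, \emph{A criterion for categories on which every Grothendieck topology is rigid}, arXiv:2407.18417.

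\bibitem{PSV} C. Parra, M. Saor\'{\i}n, and S. Virili, \emph{Torsion pairs in categories of modules over a preadditive category}, arXiv:1904.03071.

\bibitem{Ste} B. Stenstr\"om, \emph{Rings of quotients}, Grundlehren Math. Wiss. 217, Springer, 1975.

\bibitem{Wu} M. Wu, \emph{Torsion pairs in categories of modules on ringed finite sites}, arXiv:2403.15001.

\end{thebibliography}

\end{document}
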